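# A short proof of the Balmer–Sanders theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Balmer and Sanders' description of the spectrum of the category of finite $G$-spectra, both its points and its topology. The hardest step is to show that geometric fixed points can lower chromatic type. Earlier proofs of this step use telescopic Tate vanishing, partition complexes, or Jeff Smith's idempotents. We use the Gysin sequence of a lens space, a dimension count, and the uniqueness of binary expansions.

## 1. Introduction

Let $G$ be a finite group and $\mathrm{SH}(G)$ the homotopy category of genuine $G$-spectra, with smash product $\otimes$ and unit $S$. Its compact objects are called *finite* and form the subcategory $\mathrm{SH}(G)^c$. *Ideal* means thick tensor ideal. The space $\mathrm{Spc}(\mathrm{SH}(G)^c)$ of prime ideals has the sets $\operatorname{supp}X=\{\mathcal P:X\notin\mathcal P\}$ as a basis of closed sets.

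For a finite spectrum $Y$ and a prime $p$, let $\operatorname{type}_pY$ be the least $h$ with $K(h)_*Y\ne0$, or $\infty$ if there is none. Here $K(h)$ is Morava K-theory at $p$, and $K(0)=H\mathbb Q$. Write $\Phi^H$ for geometric $H$-fixed points. For $1\le n\le\infty$ put

$$\mathcal C_{p,n}=\{Y:\operatorname{type}_pY\ge n\},\qquad \mathcal P_G(H,p,n)=\{X\in \mathrm{SH}(G)^c:\Phi^HX\in\mathcal C_{p,n}\}.$$

A subgroup $K\le H$ is *$p$-subnormal* if there is a chain $K=K_0\lhd\dots\lhd K_s=H$ with all indices equal to $p$. Let $O^p(H)$ be the subgroup generated by the elements of order prime to $p$. Thus $H/O^p(H)$ is the largest $p$-group quotient of $H$.

**Main Theorem** (Balmer–Sanders [BS, Theorems 4.9 and 4.14, Corollary 8.19]).

**(a)** Every prime of $\mathrm{SH}(G)^c$ is some $\mathcal P_G(H,p,n)$. We have $\mathcal P_G(K,q,n)=\mathcal P_G(H,p,m)$ if and only if $K$ is conjugate to $H$ and $\mathcal C_{q,n}=\mathcal C_{p,m}$.

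**(b)** Every closed set is a finite union of irreducible closed sets. Each irreducible closed set is $\{\mathcal Q:\mathcal Q\subseteq\mathcal P\}$ for a unique prime $\mathcal P$.

**(c)** If $\mathcal P_G(K,q,n)\subseteq\mathcal P_G(H,p,m)$, then $K$ is conjugate to a $q$-subnormal subgroup of $H$, $n\ge m$, and either $p=q$ or $m=1$. (Since $\mathcal C_{p,1}$ is independent of $p$, one may always take $p=q$.)

**(d)** Let $K$ be conjugate to a $p$-subnormal subgroup of $H$, let $|H|/|K|=p^s$, and let $1\le m\le\infty$. There is a number $\nu=\nu_G(K,H,m)$ such that

$$\mathcal P_G(K,p,n)\subseteq\mathcal P_G(H,p,m)\iff n\ge\nu.$$

It satisfies $m\le\nu\le m+s$, and $\nu>m$ if $s>0$ and $m<\infty$. In particular $\nu=m+s$ when $s\le1$. This determines the topology when $|G|$ is square-free.

**(e)** Say that a $p$-group $Q$ *satisfies the $\log_p$-conjecture* if $\nu_Q(1,Q,m)=m+\log_p|Q|$ for all $m$. If $H/O^p(H)$ does so, then $\nu=m+s$ in (d).

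The difficulty lies in two statements about the cyclic group $C_p$.

**Theorem A.** For every integer $h\ge0$ there is a finite $C_p$-spectrum $W$ with
$$\operatorname{type}_p\Phi^1W>h\ge\operatorname{type}_p\Phi^{C_p}W.$$

**Theorem B.** Every finite $C_p$-spectrum $X$ satisfies
$$\operatorname{type}_p\Phi^1X\le\operatorname{type}_p\Phi^{C_p}X+1.$$

### Previous work

*Theorem A.* Balmer and Sanders deduce it from Kuhn's telescopic Tate vanishing theorem [Ku1]. Even the short proof of that theorem by Clausen and Mathew [CM] uses the Bousfield–Kuhn functor and the Kahn–Priddy theorem. Barthel, Hausmann, Naumann, Nikolaus, Noel and Stapleton [B+] use instead the work of Arone, Dwyer, Lesh and Mahowald on partition complexes.

The simplest earlier proof I know is due to Kuhn and Lloyd [KL]. They apply Jeff Smith's idempotents to powers of a lens space. This requires the modular representation theory that constructs those idempotents and decides on which graded tensor powers they vanish [Ra2, Appendix C].

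*Theorem B.* This is due to Strickland, and is proved in [BS] using [HoS]. Kuhn [Ku2] gave a proof by character theory. The simplest earlier proof I know is that of Balderrama and Kuhn [BK]. It computes the Morava $E$-cohomology of $BC_p$, shows that a localization of this ring is Landweber exact of height one less, and applies Hovey's theorems on Bousfield classes.

*General $G$.* The reduction in [BS] uses separable extensions, a going-up theorem, and the spectrum of the Burnside ring. That every prime has the stated form now also follows from general surjectivity criteria [Ba2, BCHS]; see also [BGH].

*Stronger results.* The numbers $\nu$ are known for abelian groups [B+], where the $\log_p$-conjecture fails for $C_{p^2}$, and for extraspecial 2-groups [KL]. The very recent preprint [Per] announces their determination for all finite groups. I have not seen its proof, so the comparisons made here do not cover it.

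### What is new

The theorem is not new. The main contribution is the proof of Theorem A in §3.

Like Kuhn and Lloyd, we let a symmetric group act on a power of a lens space. We observe that an example for *any* $p$-group, however large, yields one for $C_p$. For a large group, the components of the fixed set vastly outnumber the dimension of the Morava K-theory of the lens space. A dimension count and one trace computation then replace Smith's idempotents.

The proof uses no Young symmetrizers or other modular representation theory. It never needs a formula for the action of a permutation on Morava K-theory. So there are no signs, and the noncommutativity of $K(h)$ at $p=2$ plays no role.

A smaller simplification is the proof of Theorem B in §4. It keeps the Euler class localization of [GS, HoS, BK], but applies it directly to a Landweber filtration. This removes Morava $E$-theory, Weierstrass preparation, and the identification of the Bousfield class of a Tate spectrum. A related leading-coefficient argument appears in [HM, Proposition 8.6].

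The reduction to $C_p$ takes two short lemmas (§5). They adapt standard arguments, and I claim no novelty for them. No result of [BS] or its successors is used.

## 2. Standard inputs

We use the following basic properties of $G$-spectra; see [LMS, Chapters II and III] and [HPS, §9.4].

**(E1)** The finite $G$-spectra are the dualizable ones. The functor $\Phi^H:\mathrm{SH}(G)\to\mathrm{SH}$ is exact and symmetric monoidal, and depends only on the conjugacy class of $H$. The functor $\Phi^1$ takes the underlying spectrum. There is a natural isomorphism $\Phi^H\Sigma^\infty Z_+\cong\Sigma^\infty Z^H_+$. Any $G$-spectrum killed by every $\Phi^H$ is zero.

**(E2)** For a homomorphism $\pi:G\to Q$ we have $\Phi^H\pi^*\cong\Phi^{\pi(H)}$. In particular $\Phi^H\circ\mathrm{triv}\cong\mathrm{id}$, where $\mathrm{triv}$ is inflation from the trivial group.

**(E3)** If $K\lhd H\le G$ and $X$ is a finite $G$-spectrum, the residual action on $\Phi^KX$ gives a finite $H/K$-spectrum $W$ with $\Phi^1W\cong\Phi^KX$ and $\Phi^{H/K}W\cong\Phi^HX$.

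**(E4)** Induction preserves finiteness, and
$$\Phi^K\mathrm{Ind}_H^GX\cong\bigoplus_{gH\in(G/H)^K}\Phi^{g^{-1}Kg}X.$$

We also use four nonequivariant facts. Write $BP_*=\mathbb Z_{(p)}[v_1,v_2,\dots]$, $v_0=p$ and $I_j=(v_0,\dots,v_{j-1})$. Modulo $I_j$, the $p$-series $[p](x)$ has lowest term $v_jx^{p^j}$.

**(N1)** For $h\ge1$, the theory $K(h)$ is complex oriented, with coefficients the graded field $\mathbb F_p[v_h^{\pm1}]$ and with $[p](x)=v_hx^{p^h}$. It has a natural Künneth isomorphism.

**(N2)** For finite $Y$ and $h\ge0$ we have [Ra1, Theorems 2.1 and 2.11]
$$K(h)_*Y=0\iff\operatorname{type}_pY>h\iff v_h^{-1}BP_*Y=0.$$

**(N3)** For finite $Y$, the module $BP_*Y$ has a finite filtration whose quotients are shifts of modules $BP_*/I_j$ with $0\le j<\infty$ [La].

**(N4)** The primes of $\mathrm{SH}^c$ are the $\mathcal C_{p,n}$. We have $\mathcal C_{q,n}\subseteq\mathcal C_{p,m}$ if and only if $n\ge m$ and either $p=q$ or $m=1$. Every closed subset of $\mathrm{Spc}(\mathrm{SH}^c)$ is the closure of a finite set.

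Fact (N4) is the thick subcategory theorem [HS] in the form of [Ba1, Corollary 9.5]. It is the case $G=1$ of the Main Theorem, and is likewise an input to [BS]. We do not use it in §3 or §4.

## 3. The type can drop: proof of Theorem A

For $r\le N$, regard $\Sigma_r$ as the subgroup of $\Sigma_N$ that permutes $\{1,\dots,r\}$. The group $\Sigma_N$ acts on the set $\{1,\dots,r\}^N$ of *colourings* of $\{1,\dots,N\}$ with $r$ colours.

**Lemma 1.** Let $0\ne\alpha\in\mathbb F_p[\Sigma_r]$ and $N=2^r-1$. There is $g\in\Sigma_N$ such that $\alpha g$ does not act nilpotently on the permutation module $\mathbb F_p[\{1,\dots,r\}^N]$.

The idea of attaching cycles of different lengths to the points $1,\dots,r$ comes from Formanek's proof that the group algebra of the finitary symmetric group is semiprimitive [Fo].

*Proof.* Write $\alpha=\sum a_\sigma\sigma$. After multiplying on the right by an element of $\Sigma_r$, we may assume $a_1\neq0$. Partition $\{1,\dots,N\}$ into sets $Z_1,\dots,Z_r$ with $i\in Z_i$ and $|Z_i|=2^{i-1}$. Let $g$ be a permutation whose cycles are the $Z_i$. Let $\Omega$ be the $\Sigma_N$-invariant set of colourings that use each colour $i$ exactly $2^{i-1}$ times.

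Take $\sigma\in\Sigma_r$. On $Z_i$, the permutation $\sigma g$ agrees with $g$, except that it sends $g^{-1}(i)$ to $\sigma(i)$. So a colouring is fixed by $\sigma g$ exactly when it is constant on each $Z_i$ and gives $Z_i$ and $Z_{\sigma(i)}$ the same colour for every $i$.

By uniqueness of binary expansions, only one colouring in $\Omega$ is constant on each $Z_i$, namely the one that gives $Z_i$ the colour $i$. Hence $\sigma g$ has one fixed point in $\Omega$ if $\sigma=1$, and none otherwise. The trace of $\alpha g$ on the submodule $\mathbb F_p[\Omega]$ is therefore $a_1\ne0$. ∎

*Proof of Theorem A.* First let $h=0$. For a finite $G$-set $Z$, let $\chi_Z:S\to S$ be the trace of the identity of $\Sigma^\infty Z_+$. Symmetric monoidal functors preserve traces, so by (E1)

$$\Phi^H\chi_Z\text{ has degree }|Z^H|.\tag{1}$$

Take $G=C_p$, let $Z$ be the free orbit, and let $W$ be the cone of $\chi_Z$. Then $\Phi^1W=S/p$ and $\Phi^{C_p}W=S\oplus\Sigma S$, as required.

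Now let $h\ge1$. Put $d=2p^h$, choose $r$ with $r!>d^{2r}$, and put $N=2^r-1$.

**Step 1: a lens space.** Let $\mu_p\subset\mathbb C$ be the group of $p$-th roots of unity, and let $L=S(\mathbb C^r)/\mu_p$. The group $A=\mu_p^r$ acts on $L$ coordinatewise. The action is smooth, so $L$ is a finite $A$-complex. A point is fixed exactly when it has a single nonzero coordinate. Thus $L^A$ is a disjoint union of $r$ circles.

The circle bundle $L\to\mathbb{CP}^{r-1}$ has Euler class $[p](x)=v_hx^{p^h}$ in $K(h)^*[x]/(x^r)$. The kernel and cokernel of multiplication by this class each have dimension at most $p^h$. By the Gysin sequence and duality over $K(h)_*$,

$$\dim_{K(h)_*}K(h)_*(L)\le d.$$

**Step 2: an example for $A$.** By the Künneth theorem, $K(h)_*(L^r)$ has dimension at most $d^r$. Its degree-preserving $K(h)_*$-linear endomorphisms therefore form an $\mathbb F_p$-vector space of dimension at most $d^{2r}<r!$. The group $\Sigma_r$ permutes the factors of $L^r$, so some nonzero $\alpha\in\mathbb F_p[\Sigma_r]$ acts as zero on $K(h)_*(L^r)$. By naturality of the Künneth isomorphism for $L^r\times L^{N-r}$, it also acts as zero on $K(h)_*(L^N)$.

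Choose $g$ as in Lemma 1. Since $\mathbb F_p[\Sigma_N]$ is finite, some positive power $e=(\alpha g)^k$ is idempotent. It has two properties.

- It acts as zero on $K(h)_*(L^N)$, because $\alpha$ does.
- It acts as a nonzero idempotent on $K(h)_0((L^A)^N)$. Indeed, this group maps $\Sigma_N$-equivariantly onto $\mathbb F_p[\pi_0((L^A)^N)]=\mathbb F_p[\{1,\dots,r\}^N]$, and $e$ is nonzero there by Lemma 1.

Lift $1-e$ to $u\in\mathbb Z[\Sigma_N]$. The action of $\Sigma_N$ on $L^N$ commutes with the diagonal action of $A$. So $u$ defines an endomorphism of the finite $A$-spectrum $\Sigma^\infty (L^N)_+$. Let $X$ be its cone.

The map $u$ induces the identity on $K(h)_*(L^N)$ and a non-injective map on $K(h)_*((L^A)^N)$. By (E1),

$$K(h)_*\Phi^1X=0,\qquad K(h)_*\Phi^AX\ne0.$$

**Step 3: an example for $C_p$.** Choose subgroups $1=A_0<A_1<\dots<A_r=A$ with successive indices $p$. For some $i$, the spectrum $\Phi^{A_{i-1}}X$ is $K(h)$-acyclic and $\Phi^{A_i}X$ is not. Applying (E3) to $A_{i-1}\lhd A_i$ gives a finite $C_p$-spectrum $W$. By (N2), it has the required types. ∎

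## 4. The type drops by at most one: proof of Theorem B

Let $G=C_p$ and $Y=\Phi^GX$. Fix an integer $h$ with $1\le h<\operatorname{type}_p\Phi^1X$. It suffices to show that $\operatorname{type}_pY\ge h$. Put $E=v_h^{-1}BP$ and $M=E\otimes Y$. By (N2), $E\otimes\Phi^1X=0$.

For a graded module $D$, let $D((x))$ be the graded module of homogeneous Laurent series in $x$, with finitely many negative powers. This construction is exact in $D$.

**Step 1: $[p](x)$ acts bijectively on $M_*((x))$.** For a spectrum $R$, let $b(R)=F(EG_+,\mathrm{triv}\,R)$. Any finite $G$-spectrum $X'$ is dualizable, so

$$b(E)\otimes X'\cong F(EG_+,\mathrm{triv}\,E\otimes X').$$

For $X'=X$ the right side vanishes, because $\mathrm{triv}\,E\otimes X$ has zero underlying spectrum. For $X'=\mathrm{triv}\,Y$ the right side is $b(M)$. Since $\Phi^GX\cong Y\cong\Phi^G\mathrm{triv}\,Y$, we get

$$\Phi^Gb(M)\cong\Phi^Gb(E)\otimes Y\cong\Phi^G(b(E)\otimes X)=0.$$

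Let $\lambda$ be the standard complex character of $G$ and $x$ its $BP$-Euler class. For $G=C_p$ we have $\Phi^G(-)=\operatorname{hocolim}_k(S^{k\lambda}\otimes-)^G$. As $M$ is a $BP$-module, the Thom isomorphism identifies $\pi^G_{-*}(S^{k\lambda}\otimes b(M))$ with $M^{*+2k}(BG)$. The transition maps become multiplication by $x$. Hence $x^{-1}M^*(BG)=0$.

The circle bundle $BG\to\mathbb{CP}^\infty$ has the $x$-linear Gysin sequence

$$\cdots\to M^*[[x]]\xrightarrow{\ [p](x)\ }M^*[[x]]\to M^*(BG)\to\cdots.$$

Inverting $x$ proves the claim.

**Step 2: lowest terms.** Choose a filtration of $BP_*Y$ as in (N3), and invert $v_h$. This gives a finite filtration of $M_*$ whose nonzero quotients are shifts of the integral domains

$$D_j=v_h^{-1}BP_*/I_j,\qquad j\le h.$$

On $D_j((x))$, multiplication by $[p](x)$ multiplies the lowest coefficient of a series by $v_j\ne0$. So it is injective. If $j<h$, then $v_j$ is not a unit of $D_j$, so $1$ is not in the image.

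The map is injective on every filtration quotient. By the snake lemma, its cokernel on $M_*((x))$ is therefore filtered by its cokernels on those quotients. This cokernel is zero by Step 1, so no $j<h$ occurs in the filtration of $BP_*Y$. Thus $v_{h-1}^{-1}BP_*Y=0$, and (N2) gives $\operatorname{type}_pY\ge h$. ∎

*Remark.* By Theorem B, the spectra $\Phi^1W$ and $\Phi^{C_p}W$ in Theorem A have types exactly $h+1$ and $h$. So §§3–4 also reprove Mitchell's theorem [Mi] that finite spectra of every type exist.

## 5. Two formal lemmas

The first lemma uses a device from the proof of the thick subcategory theorem [HS]; compare [Ba2, BCHS].

**Lemma 2.** Let $\mathcal I$ be an ideal of $\mathrm{SH}(G)^c$, and let $\mathcal I_H\subseteq\mathrm{SH}^c$ be the thick subcategory generated by $\Phi^H(\mathcal I)$. Then
$$\mathcal I=\bigcap_{H\le G}(\Phi^H)^{-1}(\mathcal I_H).$$

*Proof.* The inclusion $\subseteq$ is clear. Let $Y$ belong to the right side. Each $\Phi^HY$ is built from finitely many objects of $\Phi^H(\mathcal I)$. Taking a finite direct sum, we find one $X\in\mathcal I$ such that, for every $H$, the spectrum $\Phi^HY$ lies in the thick subcategory generated by $\Phi^HX$.

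Complete the evaluation map to a triangle $X^\vee\otimes X\to S\xrightarrow{\eta}C$. The map $X\otimes X^\vee\otimes X\to X$ is split surjective, so $X\otimes\eta=0$. Let

$$T=\operatorname{hocolim}\,(S\to C\to C^{\otimes2}\to\cdots),$$

with maps $\eta\otimes\mathrm{id}$. Then $X\otimes T=0$. For every $H$ it follows that $\Phi^HX\otimes\Phi^HT=0$, and hence $\Phi^HY\otimes\Phi^HT=0$. By (E1), $Y\otimes T=0$.

Since $Y$ is compact, the map $Y\to Y\otimes C^{\otimes k}$ is zero for some $k$. So $Y$ is a summand of its fibre. That fibre is an iterated extension of the objects $Y\otimes X^\vee\otimes X\otimes C^{\otimes j}$ with $j<k$, all of which lie in $\mathcal I$. ∎

The last part of the next proof is Dress's argument [Dr].

**Lemma 3.** Suppose $\mathcal P_G(K,q,n)\subseteq\mathcal P_G(H,p,m)$. Then $\mathcal C_{q,n}\subseteq\mathcal C_{p,m}$. Moreover, some $G$-conjugate $K'$ of $K$ is a $q$-subnormal subgroup of $H$ and satisfies

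$$\mathcal P_H(K',q,n)\subseteq\mathcal P_H(H,p,m).\tag{2}$$

*Proof.* For the first claim, test the inclusion on the objects $\mathrm{triv}\,Y$.

Suppose that (2) fails for every conjugate $K'$ of $K$ contained in $H$. For each one, choose a finite $H$-spectrum that lies in the left side of (2) and not in the right side. Let $X$ be their tensor product, with $X=S$ if there are no such conjugates. Then $\Phi^{K'}X\in\mathcal C_{q,n}$ for all these $K'$. Also $\Phi^HX\notin\mathcal C_{p,m}$, because $\mathcal C_{p,m}$ is prime.

By (E4), $\Phi^K\mathrm{Ind}_H^GX$ lies in $\mathcal C_{q,n}$. But $\Phi^H\mathrm{Ind}_H^GX$ has $\Phi^HX$ as a summand, so it does not lie in $\mathcal C_{p,m}$. This contradicts the hypothesis. Hence (2) holds for some conjugate $K'\le H$.

Let $J$ be maximal among the subgroups of $H$ in which $K'$ is $q$-subnormal, and put $Z=H/J$. By maximality and Cauchy's theorem, $|Z^J|=[N_H(J):J]$ is prime to $q$. A finite $C_q$-set and its fixed set have the same cardinality modulo $q$. Applying this along a chain from $K'$ to $J$ shows that $|Z^{K'}|$ is also prime to $q$.

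By (1), the cone of $\chi_Z$ therefore lies in $\mathcal P_H(K',q,n)$. By (2), it lies in $\mathcal P_H(H,p,m)$. This forces $\Phi^H\chi_Z$ to have nonzero degree. So $Z^H\neq\emptyset$, which means $J=H$. ∎

## 6. Proof of the Main Theorem

**(c)** This follows from Lemma 3 and (N4).

**(a)** Each $\mathcal P_G(H,p,n)$ is prime, being the preimage of a prime under an exact monoidal functor. Conversely, let $\mathcal I$ be prime. Thick subcategories of $\mathrm{SH}^c$ are ideals, so Lemma 2 writes $\mathcal I$ as a finite intersection of ideals. It must equal one of them. Otherwise we could choose an object outside $\mathcal I$ from each, and their tensor product would lie in $\mathcal I$.

Thus $\mathcal I=(\Phi^H)^{-1}(\mathcal I_H)$ for some $H$. By (E2), $\mathcal I_H=\mathrm{triv}^{-1}(\mathcal I)$. This is prime, so by (N4) it is some $\mathcal C_{p,n}$. For the uniqueness statement, apply Lemma 3 in both directions. Its converse is part of (E1).

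**(b)** The maps $\varphi_H:\mathcal C\mapsto(\Phi^H)^{-1}(\mathcal C)$ are continuous, since $\varphi_H^{-1}(\operatorname{supp}X)=\operatorname{supp}\Phi^HX$. By (a) they are jointly surjective. If $V$ is closed, then by (N4) each $\varphi_H^{-1}(V)$ is the closure of a finite set $F_H$. Hence $V$ is the closure of the finite set $\bigcup_H\varphi_H(F_H)$.

So $V$ is a finite union of closures of points, and is the closure of a single point if it is irreducible. By the definition of the topology, the closure of $\mathcal P$ is $\{\mathcal Q:\mathcal Q\subseteq\mathcal P\}$, and this set determines $\mathcal P$.

**(d)** We may assume there is a chain $K=K_0\lhd\dots\lhd K_s=H$ with indices $p$. Applying (E3) and Theorem B to each step gives

$$\operatorname{type}_p\Phi^KX\le\operatorname{type}_p\Phi^HX+s$$

for every finite $G$-spectrum $X$. So the inclusion holds for $n=m+s$. The set of $n$ for which it holds is upward closed. Its least element $\nu$ satisfies $m\le\nu\le m+s$, the lower bound coming from (c).

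Next, suppose that $\mathcal P_G(K,p,n)\subseteq\mathcal P_G(H,p,m)$. By Lemma 3 we may replace $K$ by a conjugate so that $K$ is $p$-subnormal in $H$ and

$$\mathcal P_H(K,p,n)\subseteq\mathcal P_H(H,p,m).\tag{3}$$

Let $s>0$ and $m<\infty$. The last step of a chain from $K$ to $H$ gives a surjection $\pi:H\to C_p$ that kills $K$. Take $W$ from Theorem A with $h=m-1$. By (E2), $\pi^*W$ lies in $\mathcal P_H(K,p,m)$ and not in $\mathcal P_H(H,p,m)$. So (3) is impossible for $n=m$, and $\nu>m$.

**(e)** The case $m=\infty$ is covered by (d). Let $m<\infty$, and arrange (3) with $n=\nu$. Put $O=O^p(H)$ and $Q=H/O$.

Descending a chain from $H$ to $K$, we see that every element of $H$ of order prime to $p$ lies in $K$. So $O\le K$. The group $K/O$ is a $p$-group, say of order $p^t$, and hence $O$ is $p$-subnormal in $K$. By (d) and (3),

$$\mathcal P_H(O,p,\nu+t)\subseteq\mathcal P_H(K,p,\nu)\subseteq\mathcal P_H(H,p,m).$$

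Testing this on spectra inflated from $Q$ gives $\mathcal P_Q(1,p,\nu+t)\subseteq\mathcal P_Q(Q,p,m)$. If $Q$ satisfies the $\log_p$-conjecture, then $\nu+t\ge m+\log_p|Q|=m+s+t$. Together with (d), this gives $\nu=m+s$. ∎
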